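# An elementary proof of Schultz's theorem on spaces of circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schultz proved that the direct limits of the complexes $\operatorname{Hom}(C_m,G)$, over odd and over even $m$, are $\mathbb Z_2$-homotopy equivalent to the twisted and the free loop space of $\operatorname{Hom}(K_2,G)$. We prove both statements at once by giving formulas for the equivalence, its inverse and the two homotopies. The argument uses only convexity and point-set topology.

## 1. The theorem

Let $G$ be a finite graph with nonempty vertex set $V$. Loops are allowed. Let $\Delta\subset\mathbb R^V$ be the simplex of probability vectors, with the maximum norm. For $p,q\in\Delta$ write

- $p\preceq q$ if $\operatorname{supp}p\subseteq\operatorname{supp}q$;
- $p\sim q$ if every vertex of $\operatorname{supp}p$ is adjacent to every vertex of $\operatorname{supp}q$.

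Two immediate facts will be used throughout. The relation $\sim$ is preserved when supports shrink. For fixed $q$, the sets $\{p:p\preceq q\}$ and $\{p:p\sim q\}$ are convex.

For a finite graph $T$, the space underlying the Hom complex [1] is
$$\operatorname{Hom}(T,G)=\{y\in\Delta^{V(T)}: y_v\sim y_w\text{ for every edge }vw\text{ of }T\}.$$
The *space of edges* is $B=\operatorname{Hom}(K_2,G)=\{(p,q):p\sim q\}$, with the involution $\tau(p,q)=(q,p)$.

The cycle $C_m$ has vertices $0,\dots,m-1$. Its reflection $v\mapsto m-1-v$ acts on $\operatorname{Hom}(C_m,G)$ by reversing tuples. The homomorphism $C_{m+2}\to C_m$, $v\mapsto v-1\bmod m$, induces the equivariant embedding
$$(y_0,\dots,y_{m-1})\longmapsto(y_{m-1},y_0,\dots,y_{m-1},y_0)\tag{1}$$
of $\operatorname{Hom}(C_m,G)$ in $\operatorname{Hom}(C_{m+2},G)$. These maps are linear and take barycentres of cells to barycentres, so they agree with the maps defined through face posets in [7].

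Let $S^1\subset\mathbb R^2$ carry the antipodal action, and let $r(z_0,z_1)=(-z_0,z_1)$. Mapping spaces have the compact-open topology, which here is the topology of uniform convergence.

**Theorem (Schultz [7]).** *With colimits taken along* (1), *there are $\mathbb Z_2$-homotopy equivalences*
$$\operatorname*{colim}_{m\text{ odd}}\operatorname{Hom}(C_m,G)\simeq_{\mathbb Z_2}\operatorname{Map}_{\mathbb Z_2}(S^1,B),$$
$$\operatorname*{colim}_{m\text{ even}}\operatorname{Hom}(C_m,G)\simeq_{\mathbb Z_2}\operatorname{Map}(S^1,B).$$
*The involution on the right is $f\mapsto f\circ r$ in the first case and $f\mapsto\tau\circ f\circ r$ in the second.*

## 2. Earlier proofs, and what is new

Schultz [7] proved the theorem for finite loopless graphs. He compares $\operatorname{Hom}(C_m,G)$ with a poset of equivariant monotone maps, using a return map that triples $m$. Homotopy colimits serve to change the direct system and to pass to the limit. Simplicial approximation then gives a weak equivalence with the mapping space. This is upgraded to a homotopy equivalence and, using freeness of the actions, to an equivariant one. Dochtermann and Schultz [3] generalised the combinatorial part of this argument.

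Matsushita [5] gave a second proof, building on Dochtermann [2], in a setting that allows loops and infinite graphs. He constructs a graph of stable paths from exponential graphs and verifies the hypothesis of Quillen's Theorem B for its endpoint map. A pullback version of Theorem B identifies the colimits as homotopy pullbacks. Equivariance requires a further verification on fixed-point posets. I know of no other proof.

**What is new here is the proof.** We construct an explicit pair of homotopy inverse maps:

- $\Phi$ joins the consecutive edges of a walk by line segments;
- $\Psi$ samples a loop, at a mesh that depends continuously on the loop.

Because the mesh varies, $\Psi$ is defined on the whole mapping space, and we never pass through a weak equivalence. The proof therefore needs no homotopy groups, homotopy colimits, fibre theorems, simplicial approximation theorem or Whitehead theorem. Nor does it need the fact that mapping spaces have the homotopy type of CW complexes. Equivariance is read off from the formulas, and it holds for the larger group $\mathbb Z_2\times\operatorname{Aut}(G)$.

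The only result quoted is that the product of a quotient map with the identity of a compact interval is a quotient map [4, Proposition A.17]. Thus a homotopy on a colimit is continuous if it is continuous on each stage.

Several ingredients have precedents. Eventually periodic walks are used in [5], following the eventually constant walks of [2]. Sampling and interpolating is the classical way to approximate a path space [6, §§16–17]. Discarding small barycentric coordinates is a standard device. The homotopy in Step 5 is a continuous relative of sliding a pause along a walk, as in [2, §4].

## 3. Proof

Fix a parity. From now on $m$ and $n$ denote integers $\ge3$ of that parity. The map $\tau^m$ depends only on the parity.

### Step 1. Rewriting the two sides

Let $I=\mathbb Z$ in the odd case and $I=\mathbb Z+\frac12$ in the even case. A *walk* is a sequence $x=(x_i)_{i\in I}$ in $\Delta$ with $x_i\sim x_{i+1}$ for all $i$. Its *reverse* is given by $\bar x_i=x_{-i}$.

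We identify $B$ with the space of $2$-periodic walks: $(p,q)$ becomes the walk $b$ with $b_i=p$ for $\lfloor i\rfloor$ even and $b_i=q$ otherwise. Then $(\tau b)_i=b_{i+1}$. Since $2i\equiv m+1\pmod 2$ for $i\in I$, we have $\bar b=\tau^{m+1}b$.

*The left side.* Put $k=(m-1)/2\in I$. Let $W_m\subset\Delta^I$ be the space of walks $x$ for which there is a $b\in B$ with
$$x_i=b_i\quad(i\le-k),\qquad x_i=(\tau^mb)_i\quad(i\ge k).\tag{2}$$
Here $x_{-k}=b_{-k}$ and $x_k=b_{k-m}=b_{-k-1}$. So, writing $(y_0,\dots,y_{m-1})=(x_{-k},\dots,x_k)$, the elements of $W_m$ are exactly the sequences
$$\dots,\,y_0,\,y_{m-1},\ \underbrace{y_0,\,y_1,\,\dots,\,y_{m-1}}_{-k\le i\le k},\ y_0,\,y_{m-1},\,\dots$$
with $y\in\operatorname{Hom}(C_m,G)$. Thus $W_m\cong\operatorname{Hom}(C_m,G)$, the involution becomes $x\mapsto\bar x$, and (1) becomes the inclusion $W_m\subset W_{m+2}$. The left side of the theorem is therefore
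$$W=\bigcup_mW_m,$$
with the colimit topology. A map into $W$ is continuous if its coordinates are continuous and it locally takes values in a single $W_n$.

*The right side.* Let
$$L=\{\gamma\in\operatorname{Map}([-1,1],B):\gamma(1)=\tau^m\gamma(-1)\},$$
with the involution $\bar\gamma(t)=\overline{\gamma(-t)}=\tau^{m+1}\gamma(-t)$. The right side of the theorem is equivariantly homeomorphic to $L$. In the odd case put $\gamma(t)=f(\sin\frac{\pi t}2,\cos\frac{\pi t}2)$, and in the even case put $\gamma(t)=f(\sin\pi t,\cos\pi t)$. We extend each $\gamma\in L$ to $\mathbb R$ by making it constant on $(-\infty,-1]$ and on $[1,\infty)$.

It remains to prove that $W\simeq_{\mathbb Z_2}L$.

### Step 2. Interpolation: the map $\Phi\colon W\to L$

Let $x$ be a walk. For $i\in I$, let $\hat x(i+\frac12)\in B$ be the $2$-periodic walk that agrees with $x$ at $i$ and $i+1$. Extend $\hat x$ to $\mathbb R$ by linear interpolation. Then
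$$\hat x(u)_i=x_i,\qquad\hat x(u)_{i+1}\in\operatorname{conv}(x_{i-1},x_{i+1})\qquad\text{for }|u-i|\le\tfrac12.\tag{3}$$
Since $x_i\sim x_{i\pm1}$, the path $\hat x$ lies in $B$. Slightly more is true:
$$\hat x(u)_i\sim\hat x(u')_{i+1}\qquad\text{whenever }i\le u\le u'\le i+1.\tag{4}$$
Indeed, (3) gives $\hat x(u)_i\in\operatorname{conv}(x_i,x_{i+2})$ and $\hat x(u')_{i+1}\in\operatorname{conv}(x_{i-1},x_{i+1})$. If $u\le i+\frac12$, the first point equals $x_i$. Otherwise $u'\ge i+\frac12$, and the second point equals $x_{i+1}$. In either case (4) follows.

If $x\in W_m$ and $b$ is as in (2), then $\hat x$ equals $b$ on $(-\infty,-m/2]$ and $\tau^mb$ on $[m/2,\infty)$. Hence
$$\boxed{\ \Phi(x)(\tanh u)=\hat x(u)\ }$$
defines a path $\Phi(x)\in L$, constant near each of $\pm1$. On each $W_m$ the map $\Phi$ is $1$-Lipschitz for the supremum norms, so $\Phi$ is continuous.

### Step 3. Sampling: the map $\Psi\colon L\to W$

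Nearby points of $\Delta$ can have incomparable supports, so we discard small coordinates. Put $\varepsilon=1/(2|V|)$ and define $\rho\colon\Delta\to\Delta$ by
$$\rho(p)(v)=\frac{\max(p(v)-\varepsilon,0)}{\sum_{w\in V}\max(p(w)-\varepsilon,0)}.$$
The denominator is at least $\frac12$, so $\rho$ is continuous. If $\|p-q\|\le\varepsilon$, then $\rho(p)\preceq q$. In particular, $\rho(p)\preceq p$.

For $\gamma\in L$ define the *mesh*
$$\delta=\delta(\gamma)=\tfrac12\min_{s,t\in[-1,1]}\max\bigl\{|s-t|,\ \varepsilon-\|\gamma(s)-\gamma(t)\|\bigr\}.$$
It is positive, since we minimise a positive continuous function on a compact square. It is continuous in $\gamma$, since $|\delta(\gamma)-\delta(\gamma')|\le\sup_t\|\gamma(t)-\gamma'(t)\|$.

If $|s-t|<2\delta$, the definition forces $\|\gamma(s)-\gamma(t)\|<\varepsilon$. This remains true for all real $s,t$, because $\gamma$ is extended by constants. Consequently, for all $i\in I$,
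$$|s-t|<2\delta\quad\Longrightarrow\quad\rho(\gamma(s)_i)\preceq\gamma(t)_i\ \text{ and }\ \rho(\gamma(s)_i)\sim\rho(\gamma(t)_{i+1}).\tag{5}$$
The second assertion follows from the first, because $\gamma(t)_i\sim\gamma(t)_{i+1}$.

Now define
$$\boxed{\ \Psi(\gamma)_i=\rho\bigl(\gamma(\delta i)_i\bigr)\ }$$
By (5) this is a walk. For $\pm i\ge1/\delta$ its entries are $\rho(\gamma(\pm1)_i)$. Since $\gamma(1)=\tau^m\gamma(-1)$, it lies in $W_n$ whenever $n\ge1+2/\delta$. As $\delta$ is positive and continuous, a single $n$ works on a neighbourhood of $\gamma$. Each coordinate of $\Psi$ is continuous, so $\Psi\colon L\to W$ is continuous.

### Step 4. $\Phi\Psi\simeq\mathrm{id}_L$

For real $u$ and $0\le c\le\infty$, let $\langle u\rangle_c$ be the point of $[-c,c]$ nearest to $u$. For $c<0$ put $\langle u\rangle_c=0$.

Let $\gamma\in L$, $\delta=\delta(\gamma)$ and $x=\Psi(\gamma)$. By (3), $\hat x(u)_i$ is a convex combination of entries $x_j$ with $j-i$ even and $|j-u|\le\frac32$. For such $j$ we have $x_j=\rho(\gamma(\delta j)_i)\preceq\gamma(\delta u)_i$, by (5). Hence $\hat x(u)_i\preceq\gamma(\delta u)_i$.

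Put $\theta(t)=\langle\delta\operatorname{artanh}t\rangle_1$ for $|t|<1$, and $\theta(\pm1)=\pm1$. This is jointly continuous in $\delta>0$ and $t\in[-1,1]$. We have just shown that
$$(\Phi\Psi\gamma)(t)_i\preceq\gamma(\theta(t))_i\qquad\text{for all }i$$
when $|t|<1$. It also holds at $t=\pm1$, since both sides are constant near these points. Thus the segment from $(\Phi\Psi\gamma)(t)$ to $\gamma(\theta(t))$ lies in $B$.

The two homotopies
$$(1-\lambda)\,\Phi\Psi\gamma+\lambda\,(\gamma\circ\theta),\qquad\gamma\circ\bigl((1-\lambda)\theta+\lambda\,\mathrm{id}\bigr)\qquad(0\le\lambda\le1)$$
are continuous in $(\gamma,\lambda)$. They preserve the endpoint condition of $L$, because $\tau$ is linear and $\theta(\pm1)=\pm1$. Together they join $\Phi\Psi$ to $\mathrm{id}_L$.

### Step 5. $\Psi\Phi\simeq\mathrm{id}_W$

Let $x\in W$, $\gamma=\Phi(x)$ and $\delta=\delta(\gamma)$. Sampling $\gamma$ at the times $\delta i$ gives $\Psi\Phi(x)$. Sampling at the times $\tanh i$ gives back $x$, up to $\rho$. To pass between the two, we follow the second schedule while $|i|\le c$, pause for one unit, and then continue in steps of $\delta$. Precisely, for $c$ in the compact interval $[-1,\infty]$, put
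$$\varphi_c(u)=\tanh\langle u\rangle_c+\delta\,\bigl(u-\langle u\rangle_{c+1}\bigr),\qquad H_c(x)_i=\rho\bigl(\gamma(\varphi_c(i))_i\bigr).$$
Then $\varphi_{-1}(u)=\delta u$ and $\varphi_\infty(u)=\tanh u$. So $H_{-1}=\Psi\Phi$, and $H_\infty(x)_i=\rho(x_i)$ by (3).

*The sequence $H_c(x)$ is a walk.* Fix $i\in I$, and regard $[-c,c]$ as empty if $c<0$.

- Suppose $[i,i+1]$ misses $[-c,c]$. Then $\langle i\rangle_c=\langle i+1\rangle_c$. Since $u\mapsto u-\langle u\rangle_{c+1}$ is $1$-Lipschitz, $|\varphi_c(i+1)-\varphi_c(i)|\le\delta$. Now (5) gives $H_c(x)_i\sim H_c(x)_{i+1}$.
- Suppose $[i,i+1]\cap[-c,c]=[u,u']$ is nonempty. Then $|i|,|i+1|\le c+1$, so $\varphi_c(i)=\tanh u$ and $\varphi_c(i+1)=\tanh u'$. The two entries are $\rho(\hat x(u)_i)$ and $\rho(\hat x(u')_{i+1})$, and (4) gives $H_c(x)_i\sim H_c(x)_{i+1}$.

*The map $H$ takes values in $W$ and is continuous.* Let $x\in W_m$ and $i\ge m/2+1+1/\delta$. If $c\ge m/2$, then $\varphi_c(i)\ge\tanh(m/2)$. If $c<m/2$, then $\varphi_c(i)\ge\delta(i-c-1)\ge1$. In both cases $\gamma(\varphi_c(i))=\gamma(1)$ and, since $\varphi_c$ is odd, $\gamma(\varphi_c(-i))=\gamma(-1)$. Hence
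$$H_c(x)\in W_n\qquad\text{for all }c,\text{ whenever }n\ge m+3+2/\delta.$$
So on $W_m\times[-1,\infty]$ the map $H$ locally takes values in a single $W_n$. Its coordinates are continuous, including at $c=\infty$, because $\varphi_c(i)=\tanh i$ for $c\ge|i|$. Thus $H$ is continuous on each $W_m\times[-1,\infty]$, and therefore on $W\times[-1,\infty]$.

Finally, since $\rho(x_i)\preceq x_i$, the homotopy
$$\bigl((1-\lambda)\rho(x_i)+\lambda x_i\bigr)_{i\in I}\qquad(0\le\lambda\le1)$$
preserves each $W_m$. It joins $H_\infty$ to $\mathrm{id}_W$.

### Step 6. Equivariance

Reversing a walk reverses its interpolating path, so $\Phi(\bar x)=\overline{\Phi(x)}$. Reversal is a linear isometry of $B$, so $\delta(\bar\gamma)=\delta(\gamma)$. For every odd function $\varphi$ we have
$$\bar\gamma(\varphi(t))=\overline{\gamma(\varphi(-t))},\qquad\text{and in particular}\qquad\bar\gamma(\varphi(i))_i=\gamma(\varphi(-i))_{-i}.$$
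All the time changes used above are odd: they are $u\mapsto\delta u$, $(1-\lambda)\theta+\lambda\,\mathrm{id}$ and $\varphi_c$. Reversal also commutes with convex combinations and with entrywise application of $\rho$. Hence $\Phi$, $\Psi$ and all the homotopies commute with the involutions. This proves the theorem. $\blacksquare$

**Remark.** An automorphism of $G$ permutes the coordinates of $\mathbb R^V$. It therefore commutes with $\rho$ and with interpolation, and it preserves $\delta$. So the same formulas give $(\mathbb Z_2\times\operatorname{Aut}(G))$-homotopy equivalences. No action was assumed to be free.
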